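\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\title{A short proof of the self-normalized law of the iterated logarithm
for Rademacher random multiplicative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

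\begin{abstract}
Buraczewski and Iksanov proved that the partial sums \(M(x)\) of a Rademacher
random multiplicative function, divided by \(\sqrt{2Q(x)\log\log x}\), have
upper limit \(1\) and lower limit \(-1\) almost surely. Here \(Q(x)\) is the
predictable quadratic variation of \(M(x)\) along the primes. We give a much
shorter proof. One second moment computation, for all primes at once, replaces
their successive selection of endpoints. A stopping argument for the random
Euler product replaces the covariance estimates based on its high mixed moments.
Apart from textbook results, we use only Harper's lower bound for the
conditional variance, which the original proof also uses.
\end{abstract}

\noindent\textit{Key words:} change of measure; hypercontractivity; law of the
iterated logarithm; random multiplicative functions; self-normalization.

\smallskip
\noindent\textit{2020 Mathematics Subject Classification:}
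Primary: 60F15; Secondary: 11K65, 60G42.

\section{Introduction and main result}

Attach to the primes independent signs \(\eps_p\), each uniformly distributed on
\(\{-1,1\}\). With \(\mu\) the M\"obius function, the Rademacher random
multiplicative function and its partial sums are
\[
f(k)=\mu^2(k)\prod_{p\mid k}\eps_p,\qquad M(x)=\sum_{k\le x}f(k).
\]
The letters \(p,q\) denote primes, \(P(k)\) is the greatest prime dividing
\(k\), with \(P(1)=1\), and \(\log_2x\) stands for \(\log\log x\).

The search for a law of the iterated logarithm for \(M\) goes back to Wintner
\cite{Wintner}. Buraczewski and Iksanov \cite{BI} recently found such a law, with
the classical constants and a random normalization. Their argument is long and
relies on a series of lemmas from a companion paper \cite{BIR}. We prove their
theorem without using any result of either paper.

\subsection{Main result}

Sorting the integers by their greatest prime factor gives
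\[
M(x)=1+\sum_p\eps_pa_p(x),\qquad
a_p(x)=\sum_{k\le x/p,\ P(k)<p}f(k).
\]
Since \(a_p(x)\) involves only the signs at primes below \(p\), this is a sum of
martingale differences. Its predictable quadratic variation is
\(Q(x)=\sum_pa_p(x)^2\).

\begin{theorem}[Buraczewski and Iksanov {\cite[Theorem~1.1]{BI}}]\label{thm:main}
With probability one,
\[
\limsup_{x\to\infty}\frac{M(x)}{\sqrt{2Q(x)\log_2x}}=1,\qquad
\liminf_{x\to\infty}\frac{M(x)}{\sqrt{2Q(x)\log_2x}}=-1,
\]
and both relations remain true with \(\log_2Q(x)\) in place of \(\log_2x\).
\end{theorem}

We have \(|a_p(x)|\le x/p\) for all \(p\), and \(a_p(x)=1\) for \(x/2<p\le x\).
Hence
\begin{equation}\label{eq:crude}
x/\log x\ll Q(x)\le x^2
\end{equation}
for large \(x\). Thus \(\log_2Q(x)\sim\log_2x\), and it suffices to treat the
first normalization.

\subsection{Historical background}

\subsubsection{Almost sure bounds}

Wintner \cite{Wintner} showed that the exponent of growth of \(M\) is \(1/2\)
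almost surely. His bounds were refined by Hal\'asz \cite{Halasz}, and Lau,
Tenenbaum and Wu \cite{LTW} brought the upper bound down to \(\sqrt x\) times a
power of \(\log_2x\). Harper \cite{HarperLarge}, building on his work on low
moments \cite{HarperLow}, found fluctuations of size
\(\sqrt x(\log_2x)^{1/4+o(1)}\). Upper bounds with the same exponent are due to
Durkan and Pearce-Crump \cite{DPC} and to Verreault \cite{Verreault}. The
analogue of Theorem~\ref{thm:main} for the sum over \(P(k)>\sqrt x\) is the main
result of \cite{BIR}.

\subsubsection{The earlier proof and the sources of our methods}

Most of the work in \cite{BI} concerns the lower bounds. The primes are exposed
in layers, and a set of candidate endpoints is thinned after each layer by a
counting lemma. This needs a covariance estimate, obtained as in
\cite{HarperLarge,BIR} from Perron's formula and mixed moments of Euler products
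of growing order. It also needs a bound for the terms with two prime factors in
one layer, which uses a sieve and a nearly sharp upper bound for an Euler product
integral.

We avoid all three ingredients. Proposition~\ref{prop:max} applies directly to
martingales, so no selection takes place. Its main hypothesis is that averages of
many coefficient vectors are short. This is a bound for a nonnegative integral of
the Euler product, so in Proposition~\ref{prop:split} we may dominate the product
by a stopped martingale, whose Fourier coefficients are easy to control. Finally,
the approximation errors are bounded by averaging over the position of the
endpoints.

Several ideas are borrowed. Our upper bound is a condensed version of the one in
\cite{BI}, whose fourth moment step goes back to \cite{LTW}. From \cite{BI} we
also take the freezing of coefficients on thin layers, the use of a short block
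on which \(Q(x)/x\) is nearly constant, and the union bound over possible values
of that constant. The Fourier description of covariances and the use of two
barriers for the Euler product are Harper's \cite{HarperLow,HarperLarge}. The
truncated second moment method under a change of measure is standard; see, for
example, Berestycki \cite{Berestycki}. Related stopping and concentration
arguments for Fourier coefficients of Gaussian multiplicative chaos appear in
\cite{CCFG,Guo}.

\subsection{Notation and plan of the proof}

We write \(\|\cdot\|\) and \(\ip\cdot\cdot\) for the norm and scalar product of
\(\ell^2\), and \(\|\cdot\|_2\) for the norm of \(L^2(\RR)\). A real random vector
\(b=(b_p)_p\) is \emph{predictable} if each \(b_p\) is a function of
\((\eps_q)_{q<p}\) and \(b\) is supported in a deterministic finite set. We then
put \(\ip\eps b=\sum_p\eps_pb_p\).

We work on the logarithmic scale. For \(u>0\) and \(s\in\RR\), let
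\[
\FF_u=\sigma(\eps_p:\log p<u),\qquad
m_u(s)=e^{-s/2}\sum_{k\le e^s,\ \log P(k)<u}f(k)
=e^{-s/2}\,\E[M(e^s)\mid\FF_u].
\]
Thus \(u\mapsto m_u(s)\) is a martingale. Put \(a(x)=(a_p(x))_p\) and
\(c(s)=e^{-s/2}a(e^s)\). Then
\[
c_p(s)=\frac{m_{\log p}(s-\log p)}{\sqrt p},\qquad
M(e^s)=1+e^{s/2}\ip\eps{c(s)},\qquad Q(e^s)=e^s\|c(s)\|^2.
\]
The variables \(f(k)\), with \(k\) squarefree, are orthonormal. In particular,
\(\E\|c(s)\|^2\le1\).

Section~\ref{sec:tools} contains the quoted results and three simple lemmas. The
upper bound is proved in Section~\ref{sec:upper} and the lower bounds in
Section~\ref{sec:lower}. The propositions stated there are proved in
Appendices~\ref{app:upper} and~\ref{app:lower}.

\section{Number-theoretic and probabilistic estimates}\label{sec:tools}

The prime number theorem \cite[Theorem~6.9]{MV} and partial summation give a
constant \(\kappa>0\) such that, for every \(N>0\),
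\begin{equation}\label{eq:mertens}
\sum_{p\le x}\frac1p=\log_2x+\kappa+O_N\bigl((\log x)^{-N}\bigr),\qquad x\ge2.
\end{equation}
Hence \(\Pi_u:=\prod_{\log p<u}(1+1/p)\asymp u\) for \(u\ge1\). For \(x\ge1\) and
\(y\ge2\), there are \(O(xe^{-\log x/(2\log y)})\) integers \(k\le x\) with
\(P(k)\le y\) \cite[Theorem~III.5.1]{Tenenbaum}. By orthogonality,
\begin{equation}\label{eq:smooth}
\E\,m_u(s)^2\ll e^{-s/(2u)},\qquad s\ge0,\ u\ge\log2.
\end{equation}

To pass between sums over primes and integrals, we partition
\([e^{-\kappa},\infty)\) into the intervals
\[
I_p=\Bigl[\exp\Bigl(\sum_{q<p}\frac1q-\kappa\Bigr),\
\exp\Bigl(\sum_{q\le p}\frac1q-\kappa\Bigr)\Bigr).
\]
By construction and \eqref{eq:mertens},
\begin{equation}\label{eq:Ip}
\int_{I_p}\frac{\dd u}u=\frac1p,\qquad
|u-\log p|\ll_Nu^{-N}\quad(u\in I_p).
\end{equation}
Let \(\HH=L^2((0,\infty),\dd u/u)\). The map
\(\iota b=\sum_p\sqrt p\,b_p\1_{I_p}\) is an isometry from \(\ell^2\) into \(\HH\).
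Its adjoint, given by
\((\iota^*\varphi)_p=\sqrt p\int_{I_p}\varphi(u)\dd u/u\), is a contraction, and
\(\iota^*\iota\) is the identity.

\begin{lemma}\label{lem:primes}
Let \(L\) be sufficiently large.

\textup{(a)} If \(|t|\le L\) and \(1\le u\le u'\), then
\[
\sum_{u\le\log p<u'}\frac{2\cos^2(t\log p)}p\ge\log\frac{u'}u-O(\log L).
\]

\textup{(b)} If \(H\in L^2(\RR)\) is real and supported in \([-L,L]\), and
\(u\ge L\), then
\[
\sum_{\log p\ge u}\frac1p\Bigl(\int H(t)\cos(t\log p)\dd t\Bigr)^2
\ll\frac{\|H\|_2^2}u.
\]
\end{lemma}

\begin{proof}
(a) At a cost of \(\log L\), we may assume \(u\ge L\). Write
\(2\cos^2y=1+\cos2y\) and apply \eqref{eq:mertens} to the first term. By
\eqref{eq:Ip}, replacing each \(p^{-1}\cos(2t\log p)\) by
\(\int_{I_p}\cos(2tv)\dd v/v\) changes the sum by
\(O(L\int_{L/2}^\infty v^{-2}\dd v)=O(1)\). The integral of \(\cos(2tv)/v\) over
any compact interval in \((0,\infty)\) is bounded below by an absolute constant:
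the integrand is positive for \(2|t|v\le1\), and elsewhere we integrate by parts.

(b) The function \(\Phi(v)=\int H(t)\cos(tv)\dd t\) satisfies
\(\|\Phi\|_2^2\le2\pi\|H\|_2^2\) and \(|\Phi'|^2\le2L^3\|H\|_2^2\). Therefore
\(\Phi(\log p)^2\ll\Phi(v)^2+L^3v^{-4}\|H\|_2^2\) for \(v\in I_p\). Integrate this
against \(\dd v/v\) and sum over \(p\), noting that all the intervals lie in
\([u/2,\infty)\).
\end{proof}

\begin{lemma}\label{lem:shift}
For \(0<h\le1\), put \(\theta_h(v)=h+\sum_{|\log k-v|\le h}1/k\). Then
\[
\E\sup_u|m_u(v')-m_u(v)|^2\ll\theta_h(v)\quad(|v'-v|\le h),\qquad
\int_{-1}^V\theta_h(v)\dd v\ll hV\quad(V\ge1).
\]
\end{lemma}

\begin{proof}
Let \(v_1\le v_2\) be the two arguments. By Doob's inequality and orthogonality,
the expectation is at most
\(4(e^{-v_1/2}-e^{-v_2/2})^2e^{v_1}+4e^{-v_2}\#\{k:v_1<\log k\le v_2\}\),
which is \(O(\theta_h(v))\). The integral is at most
\(h(V+1)+2h\sum_{k\le e^{V+1}}1/k\).
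\end{proof}

The next approximation serves both halves of the theorem.

\begin{lemma}\label{lem:sampling}
Put \(\gamma_{s,U}(u)=m_u(s-u)\1_{\{u\ge U\}}\). For every \(N>0\), uniformly for
large \(s\) and \(1\le U\le s/(\log s)^2\),
\[
\E\|\iota c(s)-\gamma_{s,U}\|_\HH^2\ll_Ns^{-N}.
\]
\end{lemma}

\begin{proof}
On \(I_p\), the function \(\iota c(s)\) equals \(m_{\log p}(s-\log p)\). Both
functions vanish outside \([e^{-\kappa},s+1]\). For \(u<s/(\log s)^2\), both have
second moment \(O(e^{-(\log s)^2/3})\) by \eqref{eq:smooth}, so this range is
negligible. In the remaining range, \(u\in I_p\) implies
\(|u-\log p|\le h:=s^{-N-1}\). Changing the argument from \(s-\log p\) to \(s-u\)
causes a mean square error \(O(\theta_h(s-u))\). Changing the cutoff from
\(\log p\) to \(u\) affects only multiples of primes \(q\) with
\(|\log q-u|\le h\). Its mean square error is thus at most the sum of \(1/q\) over
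these primes, which is \(O_N(h)\) by \eqref{eq:mertens}. Integration over \(u\)
gives \(O_N(hs)\), by Lemma~\ref{lem:shift}.
\end{proof}

We need two standard inequalities for random signs. If \(b\) is predictable, then
\begin{equation}\label{eq:exp}
\PP\bigl(|\ip\eps b|\ge y,\ \|b\|\le\sigma\bigr)\le2e^{-y^2/(2\sigma^2)},
\qquad y,\sigma>0.
\end{equation}
Indeed, \(\E\exp(\lambda\ip\eps b-\lambda^2\|b\|^2/2)\le1\) by successive
conditioning, and we take \(\lambda=\pm y/\sigma^2\). Bonami's hypercontractive
inequality \cite[Chapter~9]{ODonnell} states that, for real \(\ell\ge2\) and real
numbers \(x_D\) indexed by the subsets of a finite set of primes,
\begin{equation}\label{eq:bonami}
\Bigl(\E\Bigl|\sum_Dx_D\prod_{p\in D}\eps_p\Bigr|^\ell\Bigr)^{2/\ell}
\le\sum_D(\ell-1)^{|D|}x_D^2.
\end{equation}
The last quoted result is used only to show that error terms are small compared
with \(Q(x)\).

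\begin{proposition}[Harper {\cite[Proposition~1]{HarperLarge}}]\label{prop:harper}
Let \(X\) be large and \(1\le W\le(\log_2X)^{1/100}\). With probability
\(1-O(e^{-0.1W})\),
\[
\frac1x\sum_{X<p\le x}M(x/p)^2\gg\frac{e^{-2.2W}}{\sqrt{\log_2X}}
\qquad\text{for all }X^{8/7}\le x\le X^{4/3}.
\]
The implied constants are absolute.
\end{proposition}

In this range \(M(x/p)=a_p(x)\), so the same lower bound holds for \(Q(x)/x\).

From now on \(0<\eta<1/10\) is fixed, and implied constants may depend on it.

\section{Proof of the upper bound}\label{sec:upper}

For a large integer \(r\), put
\[
T=2^r,\qquad\cD_k=2^{-k}\mathbb Z\cap[T,2T],\qquad k_0=\lceil\eta r\rceil.
\]
The following proposition, proved in Appendix~\ref{app:upper}, reduces the block
\([e^T,e^{2T}]\) to the \(O(T^{1+\eta})\) points of \(\cD_{k_0}\).

\begin{proposition}\label{prop:interp}
Almost surely, for all large \(r\) and every \(x\in[e^T,e^{2T}]\), there are
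\(s\in\cD_{k_0}\) and \(y>0\) such that
\[
\bigl|y^{-1/2}M(x)-\ip\eps{c(s)}\bigr|+\bigl\|y^{-1/2}a(x)-c(s)\bigr\|
\le T^{-\eta/6}.
\]
\end{proposition}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let \(s\in\cD_{k_0}\). By \eqref{eq:crude} we have \(\|c(s)\|\ge1/T\), and
\(\PP(\|c(s)\|>T)\le T^{-2}\). Cover \([1/T,T]\) by \(O(\log T)\) intervals of the
form \([\sigma/(1+\eta),\sigma]\), and apply \eqref{eq:exp} to each. This gives
\[
\PP\bigl(|\ip\eps{c(s)}|>(1+\eta)^2\sqrt{2\log T}\,\|c(s)\|\bigr)
\ll T^{-1-2\eta}\log T.
\]
The bound is summable over \(s\in\cD_{k_0}\) and \(r\), so almost surely only
finitely many of these events occur.

Five ranges \([X^{8/7},X^{4/3}]\) cover the block. Apply
Proposition~\ref{prop:harper} to them with \(W=20\log r\). The exceptional
probability is \(O(r^{-2})\), so almost surely \(\|c(s)\|\ge r^{-23}\) on
\([T,2T]\) for all large \(r\). With \(x\) and \(s\) as in
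Proposition~\ref{prop:interp}, we conclude that
\[
\frac{|M(x)|}{\sqrt{Q(x)}}
\le\frac{|\ip\eps{c(s)}|+T^{-\eta/6}}{\|c(s)\|-T^{-\eta/6}}
\le\bigl((1+\eta)^2+o(1)\bigr)\sqrt{2\log_2x}.
\]
Now let \(\eta\to0\) along a sequence.
\end{proof}

\section{Proof of the lower bounds}\label{sec:lower}

Let \(n\) be a large integer, and put
\[
L=\log n,\qquad u_j=n^{\eta/2}e^{j/L},\qquad K=\lceil2L^2\rceil.
\]
The letter \(z\) ranges over \(\{1,\dots,n\}\). A subset \(A\) of this set is
called \emph{large} if \(|A|\ge n^\eta\). We shall find both excursions among
\(n\) points \(x=e^{S+z}\), using two propositions proved in
Appendix~\ref{app:lower}. The first contains no arithmetic.

\begin{proposition}\label{prop:max}
Let \(b(1),\dots,b(n)\) be predictable vectors. Let \(\mathcal G\) be the event on
which \(\min_z\|b(z)\|^2\ge1-\eta\) and
\begin{equation}\label{eq:hyp}
\max_z\|b(z)\|\le1,\qquad\max_{z,p}|b_p(z)|\le L^{-2},\qquad
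\max_{A\ \mathrm{large}}\Bigl\|\frac1{|A|}\sum_{z\in A}b(z)\Bigr\|\le L^{-2}.
\end{equation}
Then
\[
\PP\Bigl(\mathcal G\cap\Bigl\{\max_z\ip\eps{b(z)}<(1-4\eta)\sqrt{2L}\Bigr\}\Bigr)
\ll\frac1L.
\]
\end{proposition}

The second shows that \(m_{u_j}\) is close to a function whose translates have
small averages.

\begin{proposition}\label{prop:split}
There are an event \(\cB\) of probability \(1-O(1/L)\) and real random functions
\(g_0,\dots,g_K\) on \(\RR\) with the following properties. Each \(g_j\) is
\(\FF_{u_j}\)-measurable, \(|g_j|\le n^3\), and
\begin{equation}\label{eq:close}
\E\Bigl[\1_\cB\sum_{j=0}^K\frac{\|m_{u_j}-g_j\|_2^2}{u_j}\Bigr]\ll L(\log L)^2.
\end{equation}
On \(\cB\), for all \(j\le K\) and all large sets \(A\),
\begin{equation}\label{eq:average}
\Bigl\|\frac1{|A|}\sum_{z\in A}g_j(\cdot+z)\Bigr\|_2^2\ll L^{-9}u_j.
\end{equation}
\end{proposition}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
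``With high probability'' means with probability tending to one as
\(n\to\infty\). All bounds on error terms are deterministic and uniform in \(z\).

\medskip\noindent
{\sc Step 1.} We first choose \(S\). Let \(j_0\) be the first index with
\(u_{j_0}\ge n^{1+\eta/2}\), so that \(u_{j+1}-u_j\ge n\) for \(j\ge j_0\). For
\(n^{1+\eta}\le S\le n^{1+2\eta}\), let \(\mathcal J(S)=\{j\ge j_0:u_j\le S\}\).
All these indices are less than \(K\). Define
\[
e_j(v)=\sup_{u_j\le u\le u_{j+2}}|m_u(v)-g_j(v)|,\qquad
R(S)=\sum_{j\in\mathcal J(S)}\frac1{u_j}\int_{u_j}^{u_{j+2}}e_j(S-w)^2\dd w.
\]
Orthogonality gives \(\E\|m_u\|_2^2=\Pi_u\). By Doob's inequality and
\eqref{eq:mertens},
\[
\E\int\sup_{u_j\le u\le u_{j+2}}|m_u(v)-m_{u_j}(v)|^2\dd v
\le4(\Pi_{u_{j+2}}-\Pi_{u_j})\ll\frac{u_j}L.
\]
Since \(1/S\le1/u_j\) for \(j\in\mathcal J(S)\), this and \eqref{eq:close} imply
\[
\E\Bigl[\1_\cB\int_{n^{1+\eta}}^{n^{1+2\eta}}R(S)\frac{\dd S}S\Bigr]
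\ll\frac1L\,\E\Bigl[\1_\cB\sum_{j=0}^K\frac{\|e_j\|_2^2}{u_j}\Bigr]
\ll(\log L)^2.
\]
The range of integration has measure \(\eta L\) with respect to \(\dd S/S\). We can
therefore fix a deterministic \(S\) in it with
\(\E[\1_\cB R(S)]\ll(\log L)^2/L\). With high probability, \(R(S)\le L^{-9/10}\).

\medskip\noindent
{\sc Step 2.} We next modify the coefficients. Put \(U=u_{j_0+1}\) and
\[
\varphi_z(u)=\sum_{j\in\mathcal J(S)}g_j(S+z-u)\1_{[u_{j+1},u_{j+2})}(u),
\qquad b(z)=\iota^*\varphi_z.
\]
If \(I_p\) meets \([u_{j+1},u_{j+2})\), then \(\log p\ge u_j\). Hence \(b(z)\) is
predictable.

The intervals in this sum cover \([U,S+n]\). If \(u\in[u_{j+1},u_{j+2})\), then
both \(u\) and \(w=u-z\) lie in \([u_j,u_{j+2}]\). So \(\varphi_z(u)=g_j(S-w)\) is
within \(e_j(S-w)\) of both \(m_u(S+z-u)\) and \(m_w(S-w)\). It follows that
\[
\|\varphi_z-\gamma_{S+z,U}\|_\HH^2\le R(S),\qquad
\|\varphi_z(\cdot+z)-\gamma_{S,U-z}\|_\HH^2\le R(S).
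\]
Apply Lemma~\ref{lem:sampling} with \(N=2\), Markov's inequality and a union
bound. With high probability, for all \(z\),
\begin{equation}\label{eq:approx}
\|b(z)-c(S+z)\|\le\|\varphi_z-\iota c(S+z)\|_\HH\le L^{-2/5},\qquad
\|\varphi_z(\cdot+z)-\iota c(S)\|_\HH\le L^{-2/5}.
\end{equation}
Proposition~\ref{prop:harper}, with \(X^{4/3}=e^S\) and \(W=(\log L)/22\), and
Markov's inequality show that, with high probability,
\begin{equation}\label{eq:size}
L^{-1/3}\le\|c(S)\|\le L.
\end{equation}
Also \(\|\varphi_z(\cdot+z)\|_\HH\sim\|\varphi_z\|_\HH\), because \(\varphi_z\) is
supported in \([U,\infty)\) and \(n=o(U)\). Thus \eqref{eq:approx} and
\eqref{eq:size} give
\begin{equation}\label{eq:flat}
\|b(z)\|\sim\|c(S+z)\|\sim\|c(S)\|.
\end{equation}

\medskip\noindent
{\sc Step 3.} We now apply Proposition~\ref{prop:max}. Since \(b_p(z)=0\) unless
\(\log p\ge n\), and \(|b_p(z)|\le n^3/\sqrt p\), every coefficient is at most
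\(n^3e^{-n/2}\) in absolute value. On \(\cB\), \eqref{eq:average} gives, for every
large \(A\),
\[
\Bigl\|\frac1{|A|}\sum_{z\in A}b(z)\Bigr\|^2
\le\Bigl\|\frac1{|A|}\sum_{z\in A}\varphi_z\Bigr\|_\HH^2
\le\sum_{j=0}^K\frac1{u_j}\Bigl\|\frac1{|A|}\sum_{z\in A}g_j(\cdot+z)\Bigr\|_2^2
\ll L^{-7}.
\]
Let \(\sigma\) run over the \(O(\log L)\) integer powers of \(1+\eta/4\) in
\([1/L,2L]\). By \eqref{eq:size} and \eqref{eq:flat}, with high probability one of
them satisfies \((1-\eta)\sigma^2\le\|b(z)\|^2\le\sigma^2\) for all \(z\). On
\(\cB\), the event \(\mathcal G\) then occurs for the family \((b(z)/\sigma)_z\)
and for its negative. Apply Proposition~\ref{prop:max} to each deterministic
\(\sigma\) and each sign. The exceptional probabilities add up to
\(O((\log L)/L)\). Hence, with high probability, there are \(z_+\) and \(z_-\) with
\begin{equation}\label{eq:gain}
\pm\ip\eps{b(z_\pm)}\ge(1-4\eta)\sqrt{2L}\,\|b(z_\pm)\|.
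\end{equation}

\medskip\noindent
{\sc Step 4.} It remains to return to \(M\). By \eqref{eq:exp}, the probability
that \eqref{eq:approx} holds and \(|\ip\eps{c(S+z)-b(z)}|\ge2L^{1/10}\) for some
\(z\) is at most \(2ne^{-2L}=2/n\). An error of size \(2L^{1/10}\) is negligible in
\eqref{eq:gain}, whose right-hand side is \(\gg L^{1/6}\). The points
\(x_\pm=e^{S+z_\pm}\) satisfy \(x_\pm\ge e^n\) and \(\log_2x_\pm\le(1+2\eta)L+1\).
By \eqref{eq:flat}, with high probability,
\[
\frac{\pm M(x_\pm)}{\sqrt{2Q(x_\pm)\log_2x_\pm}}
\ge\frac{1-4\eta}{\sqrt{1+2\eta}}-o(1)\ge1-6\eta.
\]
The event that the level \(1-6\eta\) is reached with both signs somewhere in
\([e^n,\infty)\) decreases with \(n\), and its probability tends to one. So it has
probability one for every \(n\). Letting \(\eta\to0\) along a sequence completes
the proof.
\end{proof}

\appendix

\section{Interpolation: proof of Proposition~\ref{prop:interp}}\label{app:upper}

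Put \(k_1=75r\). The grid \(\cD_{k_1}\) has mesh \(T^{-75}\) and \(T^{76}+1\)
points. Every exceptional probability below is summable over \(r\), so the
Borel--Cantelli lemma applies.

\medskip\noindent
{\sc Step 1.} We pass from \(x\) to \(\cD_{k_1}\). Let
\(\Lambda(x)=(M(x),a(x))\in\RR\oplus\ell^2\), and fix \(y\) with
\(\log y\in\cD_{k_1}\). Write \(\omega(i)\) for the number of prime factors of
\(i\). For integers \(1\le k<l\le2y\), apply \eqref{eq:bonami} with \(\ell=4\) to
each coordinate of \(\Lambda(l)-\Lambda(k)\). By Minkowski's inequality,
\[
\bigl(\E\|\Lambda(l)-\Lambda(k)\|^4\bigr)^{1/2}
\le2\sum_{k<i\le l}\mu^2(i)3^{\omega(i)}\ll(l-k)^{2/3}y^{1/3}T^9.
\]
The last step uses H\"older's inequality and the bound
\(\sum_{i\le v}\mu^2(i)27^{\omega(i)}\le v(1+\log v)^{26}\), which follows by
counting ordered products of \(27\) factors.

For \(y\le x\le y\exp(T^{-75})\) we have
\(\lfloor x\rfloor-\lfloor y\rfloor\le2^d\), where \(2^d\asymp yT^{-75}\). By binary
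expansion, \(\Lambda(x)-\Lambda(y)\) is a sum of increments over blocks of length
\(2^i\), at most one for each \(i\le d\), and there are \(2^{d-i}\) possible blocks
of that length. Hence
\[
\Bigl(\E\sup_x\|\Lambda(x)-\Lambda(y)\|^4\Bigr)^{1/4}
\ll\sum_{i=0}^d\bigl(2^{d-i}2^{4i/3}y^{2/3}T^{18}\bigr)^{1/4}
\ll(y^2T^{-82})^{1/4}.
\]
Outside an event of probability \(O(T^{-2})\), we therefore have, for all these
\(y\) and \(x\),
\begin{equation}\label{eq:fine}
\|\Lambda(x)-\Lambda(y)\|\le\sqrt y/T.
\end{equation}

\medskip\noindent
{\sc Step 2.} We pass from \(\cD_{k_1}\) to \(\cD_{k_0}\). Put \(U=T/(\log T)^2\).
By Lemma~\ref{lem:sampling} with \(N=80\), we have
\(\|\iota c(s)-\gamma_{s,U}\|_\HH\le1/T\) for all \(s\in\cD_{k_1}\), outside an
event of probability \(O(T^{-2})\). Let \(k_0<k\le k_1\) and \(h=2^{-k}\le T^{-\eta}\).
For neighbours \(s,s+h\in\cD_k\),
\[
\|\gamma_{s+h,U}-\gamma_{s,U}\|_\HH^2
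\le\frac1U\int_{-1}^{2T}\sup_u|m_u(v+h)-m_u(v)|^2\dd v.
\]
The right-hand side does not depend on \(s\), and its mean is
\(O(T^{-\eta}(\log T)^2)\) by Lemma~\ref{lem:shift}. It is thus at most
\(T^{-\eta/2}\) for every \(k\), outside an event of probability
\(O(T^{-\eta/2}(\log T)^3)\). This proves the first of the bounds
\[
\|c(s+h)-c(s)\|\le2T^{-\eta/4},\qquad|\ip\eps{c(s+h)-c(s)}|\le T^{-\eta/5}
\]
for all these pairs of neighbours. The second follows from the first and
\eqref{eq:exp}, outside a further event of probability
\(O(T^{76}\exp(-T^{\eta/10}/8))\).

Each point of \(\cD_k\) either belongs to \(\cD_{k-1}\) or has a neighbour there.
So each point of \(\cD_{k_1}\) is joined to \(\cD_{k_0}\) by at most \(75r\) such
steps. Together with \eqref{eq:fine}, this gives the assertion with an error
\(O(rT^{-\eta/5})\), which is eventually less than \(T^{-\eta/6}\).\qed

\section{Auxiliary results for the lower bounds}\label{app:lower}

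\subsection{Proposition~\ref{prop:max}: the maximum of many martingales}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
{\sc Step 1.} We may assume that \eqref{eq:hyp} holds at every sample point.
Indeed, let \(p^*\) be the first prime for which the vectors restricted to
\(p\le p^*\) violate \eqref{eq:hyp}, and replace all coordinates with \(p\ge p^*\)
by zero. The event \(\{p^*\le p\}\) depends only on the signs below \(p\), so the
new vectors are predictable. The left-hand sides in \eqref{eq:hyp} can only grow
when coordinates are added, so nothing changes on \(\mathcal G\).

\medskip\noindent
{\sc Step 2.} Put \(\lambda=(1-2\eta)\sqrt{2L}\) and
\[
Y_z=\prod_p\bigl(1+\lambda\eps_pb_p(z)\bigr),\qquad
\mathcal E_z=\bigl\{\bigl|\ip\eps{b(z)}-\lambda\|b(z)\|^2\bigr|\le\eta\lambda\bigr\},
\qquad Z=\frac1n\sum_zY_z\1_{\mathcal E_z}.
\]
On \(\mathcal G\cap\mathcal E_z\) we have
\(\ip\eps{b(z)}\ge(1-2\eta)\lambda\ge(1-4\eta)\sqrt{2L}\). It therefore suffices to
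show that \(\PP(Z=0)\ll1/L\).

The variable \(Y_z\) is the density of a probability measure under which \(\eps_p\)
has conditional mean \(\lambda b_p(z)\), given the earlier signs. Under this
measure, \(\ip\eps{b(z)}-\lambda\|b(z)\|^2\) is a sum of martingale differences with
variance at most one. Chebyshev's inequality gives
\begin{equation}\label{eq:first}
\E Z\ge1-(\eta\lambda)^{-2}=1-O(1/L).
\end{equation}
Since \(\log(1+y)\le y-y^2/2+y^3/3\) for \(y>-1\), on \(\mathcal E_z\) we also have
\begin{equation}\label{eq:cap}
\log Y_z\le\tfrac12\lambda^2+\eta\lambda^2+\tfrac13\lambda^3L^{-2}
\le(1-2\eta)L+1.
\end{equation}

\medskip\noindent
{\sc Step 3.} Consider the random set \(A_z=\{z':\ip{b(z)}{b(z')}>L^{-2}\}\). It is
not large, since otherwise averaging over \(z'\in A_z\) and applying the
Cauchy--Schwarz inequality would contradict \eqref{eq:hyp}. By \eqref{eq:cap}, the
pairs with \(z'\in A_z\) contribute to \(\E Z^2\) at most
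\[
n^{-2}\sum_z\E Y_z\cdot n^\eta\cdot e\,n^{1-2\eta}=e\,n^{-\eta}.
\]
For any fixed pair, successive conditioning shows that
\[
\E\,\frac{Y_zY_{z'}}{\prod_p\bigl(1+\lambda^2b_p(z)b_p(z')\bigr)}=1.
\]
When \(z'\notin A_z\), the denominator is at most \(\exp(\lambda^2L^{-2})\le e^{2/L}\).
Hence \(\E[Y_zY_{z'}\1_{\{z'\notin A_z\}}]\le e^{2/L}\), and so
\(\E Z^2\le1+O(1/L)\). With \eqref{eq:first}, this gives
\(\PP(Z=0)\le\E(Z-1)^2\ll1/L\).
\end{proof}

\subsection{Proposition~\ref{prop:split}: stopping the Euler product}

We need only the crudest form of the ballot estimate.

\begin{lemma}\label{lem:ballot}
Let \(\Sigma_1,\dots,\Sigma_d\) be the partial sums of independent centered
variables bounded in absolute value by \(C\), and let \(v=\E\Sigma_d^2>0\). For
\(y\ge1\),
\[
\PP\Bigl(\max_k\Sigma_k\le y\Bigr)\ll_Cy/\sqrt v.
\]
\end{lemma}

\begin{proof}
Assume \(y\le\sqrt v\). Stop the walk when it first leaves \([-\sqrt v,y]\), or at
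time \(d\), and call its final value \(\Sigma\). Since \(\E\Sigma=0\) and
\(\Sigma\le y+C\), we have \(\E|\Sigma|\ll y\). So the walk exits downwards with
probability \(O(y/\sqrt v)\). Moreover, \(|\Sigma|\ll\sqrt v\), and optional stopping
gives \(v\,\PP(\text{no exit})\le\E\Sigma^2\ll y\sqrt v\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
{\sc Step 1.} We begin by defining \(g_j\). Integrating a finite sum term by term,
we find
\[
\widehat m_u(t):=\int m_u(s)e^{-its}\dd s
=\frac1{1/2+it}\prod_{\log p<u}\bigl(1+\eps_pp^{-1/2-it}\bigr).
\]
Put
\[
\beta_p(t)=\frac{2\sqrt p}{p+1}\cos(t\log p),\qquad
\rho_u(t)=\prod_{\log p<u}\bigl(1+\eps_p\beta_p(t)\bigr),\qquad
\nu(t)=\frac1{2\pi(1/4+t^2)}.
\]
For each \(t\), the process \(\rho_u(t)\) is a positive martingale of mean one. The
function \(\nu\) is a Cauchy density, with \(\int\cos(ht)\nu(t)\dd t=e^{-|h|/2}\), and
\begin{equation}\label{eq:spectral}
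|\widehat m_u(t)|^2=2\pi\,\Pi_u\,\rho_u(t)\nu(t).
\end{equation}
Define decreasing random sets
\[
G_j=\bigl\{t\in[-L,L]:\rho_{u_i}(t)\le L^{-24}u_i\ \text{ for }0\le i\le j\bigr\},
\]
and let \(g_j\) be the inverse Fourier transform of \(\widehat m_{u_j}\1_{G_j}\). It is
\(\FF_{u_j}\)-measurable, and it is real because \(G_j\) is symmetric. By
\eqref{eq:spectral}, \(|g_j|\ll Lu_j=o(n^3)\).

\medskip\noindent
{\sc Step 2.} We prove \eqref{eq:close}. By Doob's inequality and \eqref{eq:smooth},
\[
\E\int\sup_{u\le e^k}|m_u(s)|\dd s\ll\int_0^\infty\exp\Bigl(-\frac s{4e^k}\Bigr)\dd s
\ll e^k.
\]
With probability \(1-O(1/L)\), the integral on the left is at most \(L^2e^k\) for
all integers \(0\le k\le3L\). Then \(|\widehat m_u|\le eL^2u\) for \(1\le u\le u_K\).
By \eqref{eq:spectral}, the event
\[
\cB_1=\bigl\{\rho_u(t)\le L^7u\ \text{ for all }|t|\le L,\ 1\le u\le u_K\bigr\}
\]
therefore has probability \(1-O(1/L)\).

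Fix \(|t|\le L\). Let \(\PP_t\) be the law under which the signs are independent with
means \(\beta_p(t)\). Its density on \(\FF_u\) is \(\rho_u(t)\). Let \(\cA(u)\) be the
event that \(\rho_v(t)\le L^7v\) for all \(1\le v\le u\). We claim that, for
\(1\le u\le u'\),
\begin{equation}\label{eq:survive}
\PP_t\bigl(\cA(u')\mid\FF_u\bigr)\ll\frac{\log L}{\sqrt{1+\log(u'/u)}}
\qquad\text{on }\{\rho_u(t)>L^{-24}u\}.
\end{equation}
We may assume that \(\log(u'/u)\ge(\log L)^2\). Since \(|\beta_p|\le2\sqrt2/3<1\), the
variables
\[
\xi_p=\log(1+\eps_p\beta_p(t))=\eps_p\beta_p(t)-\tfrac12\beta_p(t)^2+O(p^{-3/2})
\]
are uniformly bounded. Under \(\PP_t\) they have mean \(2\cos^2(t\log p)/p\) and
variance \(4\cos^2(t\log p)/p\), up to errors \(O(p^{-3/2})\). On the two events in
\eqref{eq:survive},
\[
\sum_{u\le\log p<v}\xi_p\le\log(v/u)+31\log L\qquad(u\le v\le u').
\]
By Lemma~\ref{lem:primes}(a), the centered partial sums then stay below
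\(O(\log L)\). By the same lemma, their total variance is \(\gg\log(u'/u)\).
Lemma~\ref{lem:ballot} proves \eqref{eq:survive}.

We use this estimate twice. Since \(\rho_1(t)\ge1-2\sqrt2/3\), it gives
\(\PP_t(\cA(u_0))\ll L^{-1/2}\log L\). Next let \(\tau\) be the first index \(i\) with
\(t\notin G_i\). Conditioning on \(\FF_{u_i}\) when \(\tau=i\), we obtain
\begin{align*}
\sum_{j=0}^K\PP_t\bigl(\tau\le j,\ \cA(u_j)\bigr)
&\ll\sum_{i=0}^K\PP_t\bigl(\tau=i,\ \cA(u_0)\bigr)
\sum_{j=i}^K\frac{\log L}{\sqrt{1+(j-i)/L}}\\
&\ll\PP_t(\cA(u_0))\,L^{3/2}\log L\ll L(\log L)^2.
\end{align*}
By Plancherel's identity,
\(\|m_{u_j}-g_j\|_2^2=\Pi_{u_j}\int_{\RR\setminus G_j}\rho_{u_j}\nu\dd t\). Hence
\[
\E\Bigl[\1_{\cB_1}\frac{\|m_{u_j}-g_j\|_2^2}{u_j}\Bigr]
\ll\int_{|t|>L}\nu(t)\dd t+\int_{-L}^L\PP_t\bigl(\tau\le j,\ \cA(u_j)\bigr)\nu(t)\dd t.
\]
The first integral is \(O(1/L)\). Summing over \(j\) proves \eqref{eq:close} for every
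event \(\cB\subset\cB_1\).

\medskip\noindent
{\sc Step 3.} For \(0\le j<K\) and integers \(|h|\le n\), we now estimate
\[
\Delta_j(h)=\int_{G_j}\cos(ht)\bigl(\rho_{u_{j+1}}(t)-\rho_{u_j}(t)\bigr)\nu(t)\dd t.
\]
The masses \(Z_j=\int\rho_{u_j}\nu\dd t\) form a positive martingale of mean one, so
\(\PP(\max_jZ_j>L)\le1/L\). Condition on \(\FF_{u_j}\), and suppose that \(Z_j\le L\).
The function \(H(t)=\cos(ht)\rho_{u_j}(t)\nu(t)\1_{G_j}(t)\) is then fixed, and
\[
\|H\|_2^2\le L^{-24}u_jZ_j\le L^{-23}u_j.
\]
Let \(D\) run over the subsets of \(\mathcal P_j=\{p:u_j\le\log p<u_{j+1}\}\), and put
\(\beta_D=\prod_{p\in D}\beta_p\). Expanding \(\rho_{u_{j+1}}/\rho_{u_j}\) gives
\[
\Delta_j(h)=\sum_{D\ne\varnothing}\Bigl(\int H\beta_D\dd t\Bigr)\prod_{p\in D}\eps_p.
\]
Apply \eqref{eq:bonami} with \(\ell=2L\). Split off one prime from each nonempty set,
and use Lemma~\ref{lem:primes}(b) for the sum over that prime. Since
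\(\beta_p^2\le4/p\), we get
\begin{align*}
\bigl(\E[|\Delta_j(h)|^\ell\mid\FF_{u_j}]\bigr)^{2/\ell}
&\le\sum_D\ell^{|D|+1}\sum_{p\in\mathcal P_j}\Bigl(\int H\beta_D\beta_p\dd t\Bigr)^2\\
&\ll\frac\ell{u_j}\sum_D\ell^{|D|}\|H\beta_D\|_2^2
\le\frac{\ell\|H\|_2^2}{u_j}\prod_{p\in\mathcal P_j}\Bigl(1+\frac{4\ell}p\Bigr)
\ll L^{-22}.
\end{align*}
The product is bounded because \(\sum_{p\in\mathcal P_j}1/p\ll1/L\). By Markov's
inequality, for a suitable constant \(C\) the conditional probability that
\(|\Delta_j(h)|>CL^{-11}\) is at most \(e^{-\ell}=n^{-2}\). There are \(O(nL^2)\) pairs
\((j,h)\). Thus the event
\[
\cB_2=\Bigl\{\max_{j,h}|\Delta_j(h)|\le CL^{-11}\Bigr\}
\]
has probability \(1-O(1/L)\). We take \(\cB=\cB_1\cap\cB_2\).

\medskip\noindent
{\sc Step 4.} Finally, we prove \eqref{eq:average}. Since \(G_{i+1}\subset G_i\),
induction on \(j\) gives
\[
\rho_{u_j}\1_{G_j}\le\rho_{u_0}\1_{G_0}+\sum_{i<j}(\rho_{u_{i+1}}-\rho_{u_i})\1_{G_i}.
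\]
Multiply this inequality by \(\nu\) and by the nonnegative function
\[
\psi_A(t)=\Bigl|\frac1{|A|}\sum_{z\in A}e^{izt}\Bigr|^2
=\frac1{|A|^2}\sum_{z,z'\in A}\cos\bigl((z-z')t\bigr),
\]
and integrate. As \(\rho_{u_0}\le u_0\) on \(G_0\), we obtain, on \(\cB\) and for every
large \(A\),
\[
\int_{G_j}\psi_A\rho_{u_j}\nu\dd t
\le\frac{u_0}{|A|^2}\sum_{z,z'\in A}e^{-|z-z'|/2}+CKL^{-11}
\ll n^{-\eta/2}+L^{-9}\ll L^{-9}.
\]
By Plancherel's identity and \eqref{eq:spectral}, the left-hand side of
\eqref{eq:average} equals this integral multiplied by \(\Pi_{u_j}\asymp u_j\).
\end{proof}

\end{document}
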